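\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\asdim}{asdim}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\H{{\mathbb H}}
\def\B{{\mathcal B}}
\def\X{{\overline X}}

\begin{document}

\title[On acyclicity of the Higson compactification]{On acyclicity of the Higson compactification: hyperbolicity and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spaces for which the Higson Conjecture holds in $K$-theory. Let $X$ be a proper geodesic space which is a uniformly contractible finite dimensional polyhedron or a CAT(0) space. We prove that the Higson compactification of $X$ is acyclic in $K$-theory, apart from its first cohomology group, if and only if $X$ is Gromov hyperbolic and its Higson corona is finite dimensional. Bounded geometry is not assumed.

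The necessity of the second condition holds for all proper metric spaces. It is derived from the nilpotence theorem.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

The Higson compactification $\X=X\cup\nu X$ of a proper metric space $X$ was introduced as a tool of index theory on open manifolds. If $\X$ is acyclic in $K$-theory, then all compactly supported $K$-theory classes of $X$ come from the corona $\nu X$, and such classes pair with the coarse index. The hope that $\X$ is acyclic for a uniformly contractible $X$ is known as the {\em Higson Conjecture} \cite{Ro1}.

Keesling \cite{K} found that $\check H^1(\X)\ne0$ already for the line, so the conjecture has to be read modulo this group. Even then it fails for $\R^n$, $n>1$ \cite{DF}. There are two kinds of positive results. Dranishnikov, Ferry and Weinberger \cite{DFW} proved acyclicity mod $p$ when $\asdim X<\infty$. Dranishnikov and Gentimis \cite{DG}, extending \cite{DF}, proved that $\tilde K^0(\overline{\H^n})$ and the even dimensional reduced cohomology of $\overline{\H^n}$ vanish. They lift a slowly oscillating map to a bundle with compact fiber. They also showed that the required bundles do not exist in odd dimensions, and asked whether $\check H^i(\overline{\H^n})=0$ for odd $i>1$.

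We call $\X$ {\em $K$-acyclic modulo $H^1$} if $\tilde K^0(\X)=0$ and the determinant $K^1(\X)\to\check H^1(\X)$ is an isomorphism. The goal of this paper is the following characterization (Theorem~\ref{main}).

\smallskip
{\em Let $X$ be a proper geodesic space which is a uniformly contractible finite dimensional polyhedron or a CAT(0) space. Then $\X$ is $K$-acyclic modulo $H^1$ if and only if $X$ is Gromov hyperbolic and $\dim\nu X<\infty$. In that case every map of $\X$ to a simply connected CW complex is null-homotopic.}
\smallskip

This applies to all uniformly contractible complete Riemannian manifolds, with no condition on local geometry or asymptotic dimension. In particular the question of \cite{DG} has a positive answer. On the other hand, negative curvature alone does not account for that answer: we give a CAT($-1$) 2-complex for which the odd half of the $K$-theoretic conjecture is false.

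The main new phenomenon is that acyclicity bounds the {\em covering} dimension. We prove (Theorem~\ref{infinite}) that for every proper metric space with $\dim\nu X=\infty$ some map $\X\to SU(2)$ is nontrivial in $K^1(\nu X)$. Cohomological dimension does not bound the covering dimension of a compact space \cite{D}, so a computation in ordinary cohomology is not enough here. We compute in complex cobordism and then use the nilpotence theorem of Devinatz, Hopkins and Smith \cite{DHS} inside the stable range. Finite dimensionality of the corona, which is a hypothesis in the descent theorem of \cite{DFW}, is thus a consequence of integral $K$-theory acyclicity.

Several ingredients have precedents. Calder and Siegel \cite{CS} showed that homotopies of finite dimensional spaces in simply connected finite complexes can be made uniform, and Lemma~\ref{compress} is a version of their result. Failure of uniformity in infinite dimensions is studied in \cite{CW}, and for maps of manifolds of growing dimension to unitary groups in \cite{Ph1}. Chern classes over products of 2-spheres are used as in \cite{V}. The closest earlier passage from vector bundles to covering dimension known to us is \cite{Ph2}. The radial construction in Section~6 develops the one in \cite{DF} and \cite{DG}. We do not treat the weaker mod $p$ and top dimensional forms of the conjecture.

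\section{Slowly oscillating maps}

We fix a base point $x_0\in X$ and write $\|x\|=d(x,x_0)$. The closed ball and the sphere of radius $t$ about $x_0$ are $B_t$ and $S_t$. Spaces $\R^N$ and spaces of paths carry the supremum norm $|\ |$. Maps are continuous unless they are called {\em set maps}. The space $X$ is {\em uniformly contractible} if for every $r$ there is $r'$ such that each $r$-ball contracts in the concentric $r'$-ball.

A set map $g$ has {\em oscillation $\le\eta$ at scale $r$} if $|g(x)-g(y)|\le\eta$ whenever $d(x,y)\le r$. It is {\em slowly oscillating} if, for all $\eta>0$ and $r$, this holds outside a bounded set. We use the following properties of $\X$ \cite{Ro1},\cite{DKU}. A map of $X$ to a compact metric space extends to $\X$ if and only if it is slowly oscillating. Such a map is uniformly continuous. The closure $\overline A\subset\X$ of a closed set $A\subset X$ is its Higson compactification, so that $\nu A=\overline A\cap\nu X$. If $\dist(A\setminus B_t,A'\setminus B_t)\to\infty$, then the closures of $A$ and $A'$ do not meet in $\nu X$. Finally, $\dim\nu X\le\asdim X$.

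\begin{lem}\label{osc}
Let $G:X\to C$ be a set map to a compact metric space and let $\theta\ge0$. Suppose that at every scale $G$ has oscillation $\le\theta$ outside some bounded set. Then for every $\eta>0$ each $z\in\nu X$ has a neighborhood $O\subset\X$ with $\diam G(O\cap X)\le\theta+2\eta$.
\end{lem}
\begin{proof}
Partition $C$ into finitely many sets $C_a$ of diameter $\le\eta$. Let $O$ be the complement of the union of those closures $\overline{G^{-1}(C_a)}$ which miss $z$. If the closures for $a$ and $b$ both contain $z$, then $G^{-1}(C_a)$ and $G^{-1}(C_b)$ come within a fixed distance of each other arbitrarily far from $x_0$. Hence $\dist(C_a,C_b)\le\theta$.
\end{proof}

\begin{lem}\label{smooth}
For a compact subset $C$ of a Banach space and $\theta>0$ there is $c$ with the following property. Every set map $h:A\to C$ of a metric space with oscillation $\le\theta$ at scale $T$ is $2\theta$-close to a $c/T$-Lipschitz map of $A$ to the convex hull of $C$.
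\end{lem}
\begin{proof}
Let $\{w_a\}$ be a finite $\theta$-net in $C$ and let $A_a=\{x:|h(x)-w_a|\le\theta\}$. Put $\lambda_a(x)=\max\{0,1-d(x,A_a)/T\}$. Then $\sum\lambda_a\ge1$, and $\lambda_a(x)>0$ implies $|h(x)-w_a|\le2\theta$. We take the map $\sum\lambda_aw_a/\sum\lambda_a$.
\end{proof}

Besides the closed subset and finite sum theorems, we need two facts on the covering dimension of a compact Hausdorff space $Z$ \cite{E}.

{\bf Alexandroff's Theorem.} {\em $\dim Z<d$ if and only if every map $g:Z\to D^d$ is inessential, i.e., its restriction to $g^{-1}(S^{d-1})$ extends to a map $Z\to S^{d-1}$.}

{\bf Dowker's Theorem.} {\em If a closed set $M\subset Z$ and all closed sets disjoint from $M$ have dimension $\le n$, then $\dim Z\le n$.}

\section{Bounded homotopies and dimension}

We first show that homotopies of a finite dimensional space can be confined to a compact set of paths. Then we prove a converse.

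Let $U\subset\R^N$ be an open set homotopy equivalent to a simply connected finite complex. The path space $U^I$ is open in the Banach space $\B=C(I,\R^N)$. Let $\pi:\B\to\R^N\times\R^N$ be the evaluation at the end points. A homotopy $g_t$ in $U^I$ is {\em fiberwise} if $\pi g_t$ does not depend on $t$.

\begin{lem}\label{compress}
For every compact $K\subset U$ and every $n$ there is a compact set $C\subset U^I$ with the following property. For every compact $C'\subset U^I\cap\pi^{-1}(K\times K)$ there is a compact $C''\subset U^I$ such that each map $g:Z\to C'$ of a compact Hausdorff space with $\dim Z\le n$ is fiberwise homotopic within $C''$ to a map into $C$.
\end{lem}
\begin{proof}
The fiber $\Omega U$ of the fibration $U^I\to U\times U$ is homotopy equivalent to a CW complex $L$ with finite skeletons. Cover $K\times K$ by finitely many closed cubes $F_i$, each in the interior of a closed cube $F_i'\subset U\times U$. By induction on $i$ we find a compact set $C_i$, independent of $C'$ and $g$, and deform $g$ so that it takes $(\pi g)^{-1}(F_1\cup\dots\cup F_i)$ to $C_i$. We start with $C_0=\emptyset$.

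Let $E=U^I\cap\pi^{-1}(F_i')$. There are a map $\alpha:E\to L$, a fiber preserving map $\beta:F_i'\times L\to E$, and a fiberwise homotopy $h:E\times I\to E$ from the identity to $\beta(\pi,\alpha)$. Take $j\ge n$ with $\alpha(C_{i-1}\cap E)\subset L^{(j)}$. On $Z'=g^{-1}(E)$, Alexandroff's Theorem allows us to push $\alpha g$ off the cells of dimension $>j$, one at a time. This gives a homotopy $\gamma_t$ of $\alpha g$ into $L^{(j)}$ which is stationary on the preimage of $L^{(j)}$. Let $H_t$ be the homotopy $h_tg$ followed by $\beta(\pi g,\gamma_t)$. Replace $g(z)$ by $H_{\lambda(\pi g(z))}(z)$ for $z\in Z'$, where $\lambda:F_i'\to I$ equals $1$ on $F_i$ and $0$ on $\partial F_i'$. We can take
$$C_i=C_{i-1}\cup h((C_{i-1}\cap E)\times I)\cup\beta(F_i'\times L^{(j)}).$$
If $g$ took values in a given compact set before this step, then $\gamma_t$ stays in a given skeleton of $L$. So the deformation stays in a compact set which depends only on $C'$.
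\end{proof}

For $m\ge2$ we put
$$P_m=\{(h_1,\dots,h_m)\in U(m)^m:\ \|h_i-h_{i-1}\|\le1,\ i=1,\dots,m\},$$
where $h_0=1$ and the norm is the operator norm. This is a compact semi-algebraic set of dimension $m^3$. Let $e:P_m\to U(m)$ be the last coordinate. We regard $S^3=SU(2)$ as a subgroup of $U(m)$. If a map $Z\to S^3$ of a compact space is trivial in $K^1(Z)$, then it lifts through $e$ to $P_m$ for all large $m$. Indeed, it suffices to subdivide a null-homotopy.

We will use the following test maps. Let $Q=\{q\in\R^3:\langle q,q\rangle\le4\}$ and let $\Sigma\subset Q$ be the euclidean unit sphere. Define $F:Q\to S^3\subset\R\times\R^3$ by normalizing the nonzero vector
$$\big(2\langle q,q\rangle-1,\ (1-\langle q,q\rangle)q\big).$$
The map $F$ is semi-algebraic, $F(\Sigma)=1$, and $F$ has degree $\pm1$ on the unit ball. Since $Q$ is contractible, we can choose continuously a path $\phi(q)$ in $S^3$ from $1$ to $F(q)$. Then $\phi|_\Sigma$ generates $\pi_2(\Omega S^3)=\pi_2(\Omega U)$, where in this formula and in the next proof $U$ is the stable unitary group. On $Q^k$ we define
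$$F_k(q_1,\dots,q_k)=F(q_1)\cdots F(q_k),\qquad\phi_k(q_1,\dots,q_k)=\phi(q_1)\cdots\phi(q_k),$$
with paths multiplied pointwise. Let
$$E=\{(q,a)\in Q^k\times P_m:F_k(q)=e(a)\},$$
let $p:E\to Q^k$ be the projection, and let $\partial E=p^{-1}(\partial Q^k)$. The pair $(E,\partial E)$ is compact and semi-algebraic. Hence it is a finite simplicial pair, and $\dim E\le3k+m^3$.

\begin{prop}\label{MU}
If $2k>m^3$, then the generator $\omega$ of $MU^{3k}(Q^k,\partial Q^k)=\Z$ satisfies $p^*\omega=0$ in $MU^{3k}(E,\partial E)$.
\end{prop}
\begin{proof}
The broken geodesic through the coordinates of $a\in P_m$ is a path $\psi(a)$ from $1$ to $e(a)$ which depends continuously on $a$. The loops $\phi_k(q)\psi(a)^{-1}$ define a class $\theta\in[E,\Omega U]=K^0(E)$. On the set
$$A=p^{-1}(\Sigma^k)=\Sigma^k\times e^{-1}(1)$$
all the paths $\phi(q_i)$ and $\psi(a)$ are loops. Therefore
$$\theta|_A=\beta_1+\dots+\beta_k-\zeta,$$
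where $\beta_i$ comes from a generator of $\tilde K^0$ of the $i$th sphere and $\zeta$ comes from $e^{-1}(1)$.

We apply the total Conner--Floyd Chern class $c_t=\sum c_jt^j$, $c_j\in MU^{2j}$, which takes sums to products \cite{CF}. We have $c_t(\beta_i)=1+x_it$, where $x_i$ comes from a generator $x$ of $\widetilde{MU}^2(\Sigma)$. Write $c_t(\theta)^{-1}=\sum b_jt^j$ with $b_j\in MU^{2j}(E)$ and $b_0=1$. Since $\dim e^{-1}(1)<2k$, we have $c_k(\zeta)=0$. This means that
\begin{equation}\label{rel}
\sum_{J\subset\{1,\dots,k\}}b_{k-|J|}\prod_{i\in J}x_i=0\quad\text{in}\ MU^{2k}(A).
\end{equation}
Let $\Sigma_\epsilon\subset Q$ be the shell between the radii $1\pm\epsilon$. Extend $x$ over $\Sigma_\epsilon$ by radial projection. For small $\epsilon$ the relation (\ref{rel}) holds on $A_\epsilon=p^{-1}(\Sigma_\epsilon^k)$, since $A_\epsilon$ lies in a regular neighborhood of $A$.

Let $u\in MU^1(\Sigma_\epsilon,\partial\Sigma_\epsilon)$ be pulled back by the radius function from the generator for the interval $[1-\epsilon,1+\epsilon]$. Consider the extension by zero $MU^*(\Sigma_\epsilon,\partial\Sigma_\epsilon)\to MU^*(Q,\partial Q)$. It takes $ux$ to a generator of $MU^3(Q,\partial Q)$. It takes $u$ to $0$, because the image comes from $MU^1([0,2],\{2\})=0$.

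Multiply (\ref{rel}) by $p^*(u\times\dots\times u)$ and extend by zero to $(E,\partial E)$. The extension is $MU^*(E)$-linear and commutes with $p^*$ and with cross products. So every term with $J\ne\{1,\dots,k\}$ vanishes, and the remaining term is $\pm p^*\omega$.
\end{proof}

\begin{thm}[Nilpotence Theorem \cite{DHS}]
Let $f$ be a map from a finite spectrum to a spectrum. If $1_{MU}\wedge f$ is null-homotopic, then so is some smash power of $f$.
\end{thm}

\begin{thm}\label{bound}
For every $m\ge2$ there are $d(m)$ and $k(m)$ such that every compact Hausdorff space $Z$ with $\dim Z\ge d(m)$ admits a map $g:Z\to Q^{k(m)}$ for which $F_{k(m)}g$ does not lift to $P_m$.
\end{thm}
\begin{proof}
Take $k=k(m)=m^3+2$. By Proposition~\ref{MU} the map $E/\partial E\to S^{3k}$ induced by $p$ becomes null after smashing with $MU$. So its $j$th smash power is stably null for some $j$. Put $d=d(m)=3kj$. Consider $\hat p=p^j:E^j\to Q^{kj}\cong D^d$ and $M=\hat p^{-1}(S^{d-1})$.

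The class of $\hat p|_M$ in the stable cohomotopy group $\pi_s^{d-1}(M)$ has coboundary equal, up to sign, to the above smash power. Hence this class extends over $E^j$. Now
$$\dim E^j\le j(3k+m^3)\le2d-4.$$
By the Freudenthal theorem, $[L,S^{d-1}]\to\pi_s^{d-1}(L)$ is bijective for $L=E^j$ and $L=M$. So $\hat p|_M$ extends to a map $r:E^j\to S^{d-1}$.

Suppose that $F_kg$ lifts to $P_m$ for every $g:Z\to Q^k$. This says that every map $Z\to Q^k$ lifts to $E$. Then every map $G:Z\to D^d$ has a lift $\tilde G:Z\to E^j$, and $r\tilde G$ agrees with $G$ on $G^{-1}(S^{d-1})$. By Alexandroff's Theorem, $\dim Z<d$.
\end{proof}

\section{$K$-theory of an infinite dimensional Higson corona}

\begin{thm}\label{infinite}
Let $X$ be a proper metric space with $\dim\nu X=\infty$. Then there is a map $f:\X\to SU(2)$ whose class in $K^1(\nu X)$ is nonzero.
\end{thm}
\begin{proof}
By the finite sum theorem there is a point $z\in\nu X$ all of whose closed neighborhoods in $\nu X$ are infinite dimensional. By Dowker's Theorem each neighborhood of $z$ contains closed sets of arbitrarily large dimension which miss $z$. Shrinking the neighborhood at each step, we obtain pairwise disjoint open sets $V_m\subset\nu X$ and closed sets $Z_m\subset V_m$ with $\dim Z_m\ge d(m)$, $m\ge2$. Let $g_m:Z_m\to Q^{k(m)}$ be given by Theorem~\ref{bound}. Extend $g_m$ over $\X$ and put $\gamma_m=\phi_{k(m)}g_m$.

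By induction choose maps $\lambda_m:\X\to I$ with pairwise disjoint supports such that $\lambda_m=1$ on $Z_m$ and the support of $\lambda_m$ meets $\nu X$ inside $V_m$. Let $\chi_m:\X\to I$ be $0$ on $B_{R_m}$, be $1$ outside $B_{2R_m}$, and be $1/R_m$-Lipschitz on $X$. Define
$$f_m(x)=\gamma_m(x)\big(\lambda_m(x)\chi_m(x)\big)\in S^3.$$
The maps $\gamma_m$ and $\lambda_m$ are slowly oscillating, and the paths $\gamma_m(x)$ form a compact set. So we can take $R_m\ge m$ so large that $f_m$ has oscillation $\le1/m$ at scale $m$ on all of $X$.

Define $f:X\to S^3$ to be $f_m$ where $\lambda_m>0$, and $1$ elsewhere. Only finitely many $f_m$ are nonconstant on a given ball, so $f$ is continuous. Also
$$|f(x)-f(y)|\le2\sup_m|f_m(x)-f_m(y)|.$$
Hence $f$ is slowly oscillating and extends to $\X$. By density of $X$ the extension equals $f_m$ on the open set $\{\lambda_m>0\}\subset\X$. In particular $f|_{Z_m}=F_{k(m)}g_m$. Therefore $f|_{\nu X}$ lifts to none of the spaces $P_m$, and its class in $K^1(\nu X)$ is nonzero.
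\end{proof}

EXAMPLE. There is a proper CAT($-1$) 2-dimensional polyhedron $X$ with $\dim\nu X=\infty$.

Let $\Lambda_{d,i}=\{-i,\dots,i\}^d$, $i\ge3$, and call two points adjacent if their distance in the supremum norm is $1$. There is a finite graph $G_{d,i}$ of girth $>i$ with a map $q$ of its vertices onto $\Lambda_{d,i}$ such that edges join adjacent fibers only, and any two subsets of adjacent fibers, each of proportion $\ge1/i$, are joined by an edge. This is the argument of Erd\"os. Take fibers of a large size $N$ and include each allowed edge with probability $N^{1/(2i)-1}$. With high probability there are $o(N)$ cycles of length $\le i$, while any two subsets as above are joined by more than $N$ edges. Delete one edge from each short cycle.

Give the edges length $2\pi/i$. The hyperbolic cone over $G_{d,i}$ is CAT($-1$) \cite[II.3.14]{BH}. Truncate it at the radius $t_i$ with $\sinh t_i=i$, and form $X$ by attaching the apices of these cones to distinct integer points of a ray. If two vertices on the rim of a cone are at combinatorial distance $s$, then their distance $\rho$ in $X$ satisfies $\min\{2s,i\}\le\sinh(\rho/2)\le\pi s$. Fix $d$ and let $A$ be the set of rim vertices of all the $G_{d,i}$. Then $g=q/i:A\to[-1,1]^d$ is slowly oscillating.

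Suppose that $g|_{\nu A}$ is inessential. Then off a finite subset of $A$ there is a slowly oscillating map $h$ to the boundary of the cube such that $|h-g|\to0$ on the preimage of the boundary under $g$. For large $i$ each fiber has a subset of proportion $\ge1/i$ whose image under $h$ has diameter $<0.1$. Assign one of these values to the corresponding point of $\Lambda_{d,i}/i$. For large $i$ adjacent points get values within $0.3$ of each other, and boundary points move by less than $0.1$. The multilinear extension to $[-1,1]^d$ misses the origin and is $0.5$-close to the identity on the boundary. This contradicts the Brouwer theorem. Thus $\dim\nu X\ge d$ for all $d$.

\section{Cohomology of the Higson compactification of a non-hyperbolic space}

In this section the obstruction found in \cite{DF} for the euclidean plane is carried over to all non-hyperbolic spaces. The first half of the next proof is a form of Bonk's detour criterion \cite{Bo}.

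\begin{lem}\label{loop}
Let $X$ be a geodesic space which is not Gromov hyperbolic. For arbitrarily large $t$ there are a loop $\gamma$ of length $\le36t$ and a 1-Lipschitz map $g:X\to\R^2$ such that $g\gamma$ misses the rectangle $(-t/4,t/4)\times(0,t/4)$ and has winding number $\pm1$ around it.
\end{lem}
\begin{proof}
Choose a triangle $xyz$ whose slimness constant $t$ is large and such that all triangles of no greater perimeter are $2t$-slim. We may assume that $p\in[x,y]$ is at distance exactly $t$ from $\sigma=[x,z]\cup[z,y]$. Let $O$ be the open $t$-ball about $p$. Take $a\in[x,p]$ with $d(a,p)=\min\{2t,d(x,p)\}$, and let $a'$ be a point of $\sigma$ nearest to $a$. Define $b\in[p,y]$ and $b'$ in the same way. The segments $[a,a']$ and $[b,b']$ have length $\le t$ and miss $O$, and $a',b'$ are within $3t$ of $p$.

We join $a'$ to $b'$ outside $O$ by a path of length $\le30t$. If they lie on one side of the triangle, or if $d(a',z)\le10t$, we go along $\sigma$. Otherwise the triangle $a'b'z$ with two sides in $\sigma$ is $2t$-slim. The point $c\in[a',z]$ with $d(a',c)=10t$ is at distance $\ge4t$ from $[a',b']$. So it is within $2t$ of some $c'\in[b',z]$. We take the path $a'cc'b'$.

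Thus there is a path of length $\le32t$ from $b$ to $a$ outside $O$. Let $\gamma$ be its union with $[a,b]\subset[x,y]$, and put
$$g(w)=\big(d(w,a)-d(p,a),\ d(w,[a,b])\big).$$
The segment $[a,b]$ is mapped isometrically onto a part of the horizontal axis containing $[-t,t]$. If $g(w)\in[-t/4,t/4]\times[0,t/4]$, then $d(w,p)\le3t/4$. So the rest of $\gamma$ is mapped to the complement of this rectangle in the closed upper half-plane. The lemma follows.
\end{proof}

\begin{thm}\label{nonhyp}
Let $X$ be a simply connected proper geodesic space which is not Gromov hyperbolic. Then $\check H^2(\X;\Q)\ne0$.
\end{thm}
\begin{proof}
Fix a $c$-Lipschitz map $(I^2,\partial I^2)\to(\C P^1,*)$ of degree one. By induction we construct loops $\gamma_i$ of length $\le36t_i$, singular disks $D_i$ bounded by them, and $2c/i$-Lipschitz maps $f_i:X\to\C P^1$ with bounded supports. They will satisfy the following conditions:

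(a) $f_i=*$ on $\gamma_i$ and on a ball $B_\rho$, $\rho\ge i$, whose interior contains $D_j$ and the support of $f_j$ for all $j<i$;

(b) $f_i$ has degree $\pm N_i$ on $D_i$, where $N_i\ge it_i$ and $t_i\ge i$.

Given $\rho$, apply Lemma~\ref{loop} with a large $t=t_i$ to get $\gamma_i$ and $g$, and choose $D_i$. Since $\diam g(B_\rho)\le2\rho$, the rectangle contains a closed square $W$ of side $t/10$ which misses $g(B_\rho)$. Pack $N_i=\lfloor t/(10i)\rfloor^2$ squares of side $i$ into $W$. Let $\tau:W\to\C P^1$ be a rescaled copy of the fixed map on each of them and $*$ elsewhere. Let $r:\R^2\to W$ be the coordinatewise retraction and let $v$ be a corner of $W$. We put
$$f_i(x)=\tau\big(v+\lambda(x)(rg(x)-v)\big),$$
where $\lambda:X\to I$ is $1/t$-Lipschitz, has bounded support, and equals $1$ on $B_\rho\cup D_i$. Then (a) and (b) hold for large $t$.

For $J\subset\N$ let $f_J$ be $f_i$ on the support of $f_i$ for $i\in J$, and $*$ elsewhere. This map is slowly oscillating, so it defines a line bundle $L_J\subset\X\times\C^2$. Assume that $\check H^2(\X;\Q)=0$. Then each $L_J$ has finite order. So for each $J$ there are $q\ge1$ and a unit section $s_J:\X\to(\C^2)^{\otimes q}$ of $L_J^{\otimes q}$. By uniform continuity there is $n\in\N$ such that $s_J$ moves by at most $1/4$ in the hermitian norm between points of $X$ at distance $\le1/n$.

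Infinitely many $J$ share the same pair $(q,n)$. Among them there are $J$ and $J'$ whose first difference is at an arbitrarily large index $i$, say $i\in J\setminus J'$. By (a), over $D_i$ we have $L_J\cong L_{J'}\otimes L_{\{i\}}$, and along $\gamma_i$ this is the identity $L_J=L_{J'}$. So $s_J/s_{J'}$ is a nowhere zero section of $L_{\{i\}}^{\otimes q}$ over $D_i$, which on $\gamma_i$ is the function $\langle s_J,s_{J'}\rangle$ to $S^1$. By (b) this function has winding number $\pm qN_i$. But it varies by at most $1/2$ on arcs of length $1/n$. Hence $it_i\le qN_i\le36nt_i+1$, which is false for large $i$.
\end{proof}

\section{Acyclicity of the Higson compactification of a hyperbolic space}

The next lemma plays the role of the compact bundles of \cite{DF} and \cite{DG}.

\begin{lem}\label{uniform}
Let $\dim\nu X\le n$ and let $C,C',C''$ be as in Lemma~\ref{compress}, with $C\cup C'\subset C''$. For all $\eta,r>0$ there is $\ell\in\N$ with the following property. For every compact $A\subset X\setminus B_\ell$ and every $1/\ell$-Lipschitz map $g:A\to C'$ there are set maps $g=g_0,g_1,\dots,g_\ell:A\to C''$ such that $g_\ell(A)\subset C$, $|\pi g_i-\pi g|\le\eta$, and
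$$|g_i(x)-g_j(y)|\le\eta\quad\text{whenever}\quad|i-j|\le1,\ d(x,y)\le r.$$
\end{lem}
\begin{proof}
Otherwise there is a counterexample $(A_\ell,g^\ell)$ for every $\ell$. Pass to a subsequence along which the distance from $A_\ell$ to the other sets is positive and tends to infinity. Let $A$ be the union of these sets. The maps $g^\ell$ form a slowly oscillating map, which extends to $g:\overline A\to C'$. Since $\dim\nu A\le n$, Lemma~\ref{compress} gives a fiberwise homotopy $H:\nu A\times I\to C''$ from $g|_{\nu A}$ to a map into $C$. Extend it to $H:\overline A\times I\to\B$ with $H_0=g$.

By compactness the following holds on $A_\ell$ for large $\ell$. The homotopy $H$ is $\eta/4$-close to $C''$, the map $H_1$ is $\eta/4$-close to $C$, and $|\pi H_t-\pi g|\le\eta/4$. All the maps $H_t$ have oscillation $\le\eta/4$ at scale $r$, and $|H_t-H_s|\le\eta/4$ for $|t-s|\le1/\ell$. Let $g_i(x)$ be a point of $C''$ nearest to $H(x,i/\ell)$ for $i<\ell$, and a point of $C$ nearest to $H(x,1)$ for $i=\ell$. These set maps show that $(A_\ell,g^\ell)$ is not a counterexample.
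\end{proof}

Now let $X$ be an unbounded proper geodesic Gromov hyperbolic space. For each $x$ choose a geodesic from $x_0$ to $x$, and let $\xi_t(x)$ be its point of norm $\min\{t,\|x\|\}$. The set map $\xi_t:X\to B_t$ need not be continuous. There is $\delta$ such that geodesics from $x_0$ to $x$ and to $y$ stay $\delta$-close up to the time $(\|x\|+\|y\|-d(x,y))/2$ \cite[III.H.1.17]{BH}. This gives
\begin{gather}
d(\xi_tx,\xi_ty)\le d(x,y)+\delta,\label{h1}\\
d(\xi_tx,\xi_ty)\le\delta\quad\text{if}\ \ \|x\|\ge t+d(x,y),\label{h2}\\
d(\xi_t\xi_sx,\xi_tx)\le\delta\quad\text{if}\ \ s\ge t.\label{h3}
\end{gather}

\begin{prop}\label{radial}
Suppose that $\dim\nu X<\infty$. Let $U\subset\R^N$ be an open set homotopy equivalent to a simply connected finite complex, let $f:\X\to U$ be a map, and let $\epsilon>0$. Then for all sufficiently large $t_0$ the map $f$ is homotopic to a map $f_0:\X\to U$ with $|f_0-f\xi_{t_0}|\le\epsilon$ on $X$.
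\end{prop}
\begin{proof}
We construct paths joining $f\xi_{t_0}$ to $f$, sphere after sphere. Moving outwards makes the family of paths vary slowly, and Lemma~\ref{uniform} then returns it to a fixed compact set.

{\em Compact sets.} Let $Y=f(\X)$ and let $K\subset U$ be a compact neighborhood of $Y$. Take $C$ from Lemma~\ref{compress} for $n=\dim\nu X$, and add to it the constant paths in $Y$. Decreasing $\epsilon$, we may assume that the closed $\epsilon$-neighborhoods of $Y$ and $C$ lie in $K$ and $U^I$, respectively. Let $s:\R^N\times\R^N\to\B$ assign to two points the linear path between them. Both $s$ and $\pi$ are linear of norm $1$, and $\pi s=1$. The set
$$C_1=\{w+s(y-\pi w):w\in C,\ y\in Y\times Y\}$$
is compact. Let $C'$ consist of the points $w$ of its closed convex hull with $\dist(w,C)\le\epsilon$ and $\pi w\in K\times K$. This is a compact subset of $U^I$. Let $C''\supset C\cup C'$ be given by Lemma~\ref{compress}. Choose $\eta>0$ such that $25\eta\le\epsilon$ and the closed $17\eta$-neighborhood of $C''$ lies in $U^I$.

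{\em Radii.} Let $c$ be given by Lemma~\ref{smooth} for $C_1$ and $\theta=3\eta$. For $r\in\N$ let $\ell(r)$ be given by Lemma~\ref{uniform} for $\eta$ and the scale $r+\delta$. Put
$$T(r)=\max\{c\,\ell(r),\ c\,\ell(r+1),\ r(\ell(r)+1),\ r+\delta\}.$$
Choose $R(r)>\ell(r)$ such that
\begin{equation}\label{slow}
|f(x)-f(y)|\le\eta\quad\text{if}\quad\|x\|\ge R(r),\ d(x,y)\le T(r).
\end{equation}
Let $t_0\ge R(1)$ and $r_0=1$. Define $t_{k+1}=t_k+T(r_k)$. Put $r_{k+1}=r_k+1$ if $t_{k+1}\ge R(r_k+1)$, and $r_{k+1}=r_k$ otherwise. Then $t_k\ge R(r_k)$ and $r_k\to\infty$. We abbreviate $\ell_k=\ell(r_k)$, $\xi^k=\xi_{t_k}$, and $\Phi=(f\xi^0,f):X\to Y\times Y$. By (\ref{h3}) and (\ref{slow}),
\begin{equation}\label{drift}
|\Phi(x)-\Phi(\xi^kx)|\le\eta\quad\text{for}\quad t_k\le\|x\|\le t_{k+1}.
\end{equation}

{\em Induction.} We construct set maps $g^k_i:S_{t_k}\to C''$, $0\le i\le\ell_k$, such that

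(i) $|g^k_i(x)-g^k_j(y)|\le\eta$ if $|i-j|\le1$ and $d(x,y)\le r_k+\delta$;

(ii) $|\pi g^k_i-\Phi|\le7\eta$, and $w^k=g^k_{\ell_k}$ takes values in $C$;

(iii) $|g_0^{k+1}-w^k\xi^k|\le14\eta$.

For all $i$ let $g^0_i(x)$ be the constant path at $f(x)$. Given $w^k$, define $h:S_{t_{k+1}}\to C_1$ by
$$h(x)=w^k(\xi^kx)+s\big(\Phi(x)-\pi w^k(\xi^kx)\big).$$
Then $\pi h=\Phi$, and $|h-w^k\xi^k|\le8\eta$ by (ii) and (\ref{drift}). By (\ref{h2}), (i) and (\ref{slow}), both $w^k\xi^k$ and $\Phi$ have oscillation $\le\eta$ at scale $T(r_k)$ on $S_{t_{k+1}}$. So $h$ has oscillation $\le3\eta$ at this scale. Lemma~\ref{smooth} gives a $1/\ell_{k+1}$-Lipschitz map $g_0^{k+1}$ which is $6\eta$-close to $h$. It satisfies (iii) and takes values in $C'$. Lemma~\ref{uniform} provides the remaining $g^{k+1}_i$.

{\em Extension to the corona.} Define a set map $G:X\to C''$ as follows. For $\|x\|<t_0$ it is the constant path at $f(x)$. For $t_k\le\|x\|<t_{k+1}$ put
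$$G(x)=g^k_i(\xi^kx),\qquad i=\min\{\ell_k,\ \lfloor(\|x\|-t_k)/r_k\rfloor\}.$$
Then $|\pi G-\Phi|\le8\eta$. Suppose that $t_k\le\|x\|<t_{k+1}$, $\|x\|\le\|y\|$ and $d(x,y)\le r_k$. We claim that $|G(x)-G(y)|\le15\eta$. If $\|y\|<t_{k+1}$, this follows from (\ref{h1}) and (i). Otherwise $G(x)=w^k(\xi^kx)$ and $G(y)=g_0^{k+1}(y')$, where $y'=\xi^{k+1}y$. Here $d(x,y')\le2r_k\le T(r_k)$, so the claim follows from (\ref{h2}), (i) and (iii).

Therefore every point of $\X$ has a neighborhood $O$ with $\diam G(O\cap X)\le17\eta$. On $\nu X$ this is Lemma~\ref{osc}. Outside $B_{t_0}$ it follows from the claim, on $S_{t_0}$ from (\ref{slow}), and inside from the continuity of $f$. A finite partition of unity on $\X$ now gives a map $\tilde G:\X\to\B$ which is $17\eta$-close to $G$ on $X$. It takes values in $U^I$. Thus $\tilde G$ is a homotopy in $U$ between maps $f_0$ and $f_1$ which are $25\eta$-close to $f\xi^0$ and $f$. The linear homotopy from $f_1$ to $f$ lies in $K$.
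\end{proof}

\begin{thm}\label{main}
Let $X$ be a proper geodesic metric space which is either uniformly contractible and homeomorphic to a finite dimensional polyhedron, or CAT(0). The following conditions are equivalent.

(1) $\X$ is $K$-acyclic modulo $H^1$.

(2) $\check H^2(\X;\Q)=0$ and $\dim\nu X<\infty$.

(3) $X$ is Gromov hyperbolic and $\dim\nu X<\infty$.

(4) Every map of $\X$ to a simply connected CW complex is null-homotopic.
\end{thm}
\begin{proof}
We may assume that $X$ is unbounded.

(1)$\Rightarrow$(2). The first Chern class maps $\tilde K^0(\X)$ onto $\check H^2(\X)$. Every map to $SU(2)$ lies in the kernel of the determinant, so Theorem~\ref{infinite} gives $\dim\nu X<\infty$.

(2)$\Rightarrow$(3) is Theorem~\ref{nonhyp}.

(4)$\Rightarrow$(1). The group $\tilde K^0(\X)$ is $[\X,BU]$. The determinant is onto and has kernel $[\X,SU]$. Both targets are simply connected.

(3)$\Rightarrow$(4). A map of $\X$ to a simply connected complex lands in a finite connected subcomplex. After attaching finitely many 2-cells to it, we see that the map factors through a simply connected finite complex. So it suffices to consider $f:\X\to U$ as in Proposition~\ref{radial}. Take $\epsilon$ such that the closed $2\epsilon$-neighborhood of $f(\X)$ lies in $U$. We claim that for all large $t$ there is a map $\rho:\X\to X$ with $|f\rho-f\xi_t|\le\epsilon$ on $X$. Then Proposition~\ref{radial} and a linear homotopy give $f\simeq f_0\simeq f\rho$. The last map is null-homotopic, since the compact set $\rho(\X)$ contracts in $X$.

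If $X$ is CAT(0), then $\xi_t$ is continuous and slowly oscillating, and we take its extension for $\rho$.

Let $X$ be a polyhedron. By Dowker's Theorem $\dim\X<\infty$. By (\ref{h1}), (\ref{h2}) and Lemma~\ref{osc} there is a finite open cover $\{O_a\}$ of $\X$ of order $\le\dim\X+1$ with $\diam\xi_t(O_a\cap X)\le\delta+1$. Send the vertex $a$ of its nerve to a point of $\xi_t(O_a\cap X)$, and extend over the skeletons by uniform contractibility. Composing with a canonical map to the nerve, we get $\rho':\X\to X$ with $d(\rho',\xi_t)\le D$ on $X$, where $D$ does not depend on $t$.

Choose a compact subpolyhedron $P$ with $B_{t-1}\subset P\subset B_t$. Induction over the skeletons of a fine triangulation of $P$ gives a homotopy $H:P\times I\to X$ from the inclusion to $\rho'|_P$ whose tracks have diameter $\le D'$, again independent of $t$. Let $\chi:X\to I$ be $0$ on $B_{t-2}$ and $1$ where $\|x\|\ge t-1$. Put $\rho(x)=H(x,\chi(x))$ on $B_{t-1}$ and $\rho=\rho'$ elsewhere. Then $\rho=\xi_t$ on $B_{t-2}$. At the other points $d(\rho(x),\xi_tx)\le\max\{D,D'\}$ and $\|\xi_tx\|\ge t-2$. Since $f$ is slowly oscillating, the claim follows.
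\end{proof}

Hyperbolic groups have finite asymptotic dimension \cite{Ro2}. So their Higson coronas are finite dimensional, and we obtain the following.

\begin{cor}
Let $X$ be the universal cover of a finite aspherical simplicial complex with fundamental group $\Gamma$. If $\Gamma$ is hyperbolic, then $\check H^i(\X;A)=0$ for all $i>1$ and all abelian groups $A$. Otherwise $\check H^2(\X;\Q)\ne0$. In particular, $\check H^i(\overline{\H^n};A)=0$ for all $n$ and all $i>1$.
\end{cor}

The proof of Proposition~\ref{MU} uses all Chern classes of a $K$-theory element. It does not show that $K$-theory can be replaced by ordinary cohomology in condition (1).

\begin{question}
Is there a proper CAT($-1$) space $X$ with $\dim\nu X=\infty$ and $\check H^i(\X)=0$ for all $i>1$?
\end{question}

\begin{thebibliography}{DFW}

\bibitem[Bo]{Bo} M. Bonk, {\em Quasi-geodesic segments and Gromov hyperbolic spaces}, Geom. Dedicata 62 (1996), 281--298.

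\bibitem[BH]{BH} M. Bridson, A. Haefliger, {\em Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CS]{CS} A. Calder, J. Siegel, {\em Homotopy and uniform homotopy}, Trans. Amer. Math. Soc. 235 (1978), 245--270.

\bibitem[CW]{CW} A. Calder, F. Williams, {\em Incompressibility of maps and the homotopy invariance of \v Cech cohomology}, Pacific J. Math. 94 (1981), 13--20.

\bibitem[CF]{CF} P. Conner, E. Floyd, {\em The relation of cobordism to $K$-theories}, Lecture Notes in Math. 28, Springer, 1966.

\bibitem[DHS]{DHS} E. Devinatz, M. Hopkins, J. Smith, {\em Nilpotence and stable homotopy theory I}, Ann. of Math. 128 (1988), 207--241.

\bibitem[D]{D} A. Dranishnikov, {\em On a problem of P. S. Aleksandrov}, Mat. Sb. 135 (1988), 551--557.

\bibitem[DF]{DF} A. Dranishnikov, S. Ferry, {\em On the Higson--Roe corona}, Russian Math. Surveys 52 (1997), 1017--1028.

\bibitem[DFW]{DFW} A. Dranishnikov, S. Ferry, S. Weinberger, {\em An \'etale approach to the Novikov conjecture}, Comm. Pure Appl. Math. 61 (2008), 139--155.

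\bibitem[DG]{DG} A. Dranishnikov, Th. Gentimis, {\em On cohomology of the Higson compactification of hyperbolic spaces}, arXiv:1110.2518.

\bibitem[DKU]{DKU} A. Dranishnikov, J. Keesling, V. Uspenskij, {\em On the Higson corona of uniformly contractible spaces}, Topology 37 (1998), 791--803.

\bibitem[E]{E} R. Engelking, {\em Theory of dimensions, finite and infinite}, Heldermann, 1995.

\bibitem[K]{K} J. Keesling, {\em The one-dimensional \v Cech cohomology of the Higson compactification and its corona}, Topology Proc. 19 (1994), 129--148.

\bibitem[Ph1]{Ph1} N. C. Phillips, {\em How many exponentials?}, Amer. J. Math. 116 (1994), 1513--1543.

\bibitem[Ph2]{Ph2} N. C. Phillips, {\em The radius of comparison of $C(X)$}, arXiv:2309.08786.

\bibitem[Ro1]{Ro1} J. Roe, {\em Coarse cohomology and index theory on complete Riemannian manifolds}, Mem. Amer. Math. Soc. 104 (1993), no. 497.

\bibitem[Ro2]{Ro2} J. Roe, {\em Hyperbolic groups have finite asymptotic dimension}, Proc. Amer. Math. Soc. 133 (2005), 2489--2490.

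\bibitem[V]{V} J. Villadsen, {\em Simple $C^*$-algebras with perforation}, J. Funct. Anal. 154 (1998), 110--116.

\end{thebibliography}

\end{document}
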